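# Integral Schubert-type formulas for Hamiltonian manifolds without towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabatini and Tolman express the restriction $\alpha_p(q)$ of a canonical class as a sum of rational functions indexed by paths. For GKM towers of projective spaces and for classical flag manifolds, they turn this into an integer combination of products of distinct positive weights at $q$. We prove that such an integral expression exists on every GKM space with canonical classes, and on every Hamiltonian torus manifold with isolated fixed points and an invariant Morse–Smale metric. The statement lifts to equivariant K-theory. Under the hypotheses of their general theorem, we give a formula over a subset of their paths in which every contribution is a polynomial. Finally, without assuming that canonical classes exist, we construct an integral Morse basis whose restrictions are integer combinations of squarefree products of isotropy weights.

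## 1. Background and results

### Setting

Let $T$ be a compact torus with Lie algebra $\mathfrak t$ and weight lattice $\widehat T$. Let $(M,\omega,\psi)$ be a compact connected Hamiltonian $T$-manifold with finitely many fixed points, and let $\varphi=\psi^\xi$ be a generic component of the moment map. We follow the conventions of [ST].

A weight $\eta$ is *positive* if $\eta(\xi)>0$. For $q\in M^T$, let $X_q$ be the list of positive isotropy weights at $q$, with multiplicity. Write $\lambda(q)$ for its length and $\Lambda_q$ for its product. The Morse index of $q$ is $2\lambda(q)$. We call $M$ a *GKM space* if the weights at each fixed point are pairwise linearly independent.

Let $A\subset\mathbb R$ be a subring. A class $\alpha_p\in H_T^{2\lambda(p)}(M;A)$ is *canonical* if $\alpha_p(p)=\Lambda_p$ and $\alpha_p(r)=0$ for all $r\ne p$ with $\lambda(r)\le\lambda(p)$. It is unique if it exists [GT]. The *canonical graph* has an edge $(r,r')$ whenever $\lambda(r')=\lambda(r)+1$ and $\alpha_r(r')\ne0$.

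For a list $X=(\eta_1,\dots,\eta_n)$ and $S\subset[n]$, we call $\eta_S=\prod_{i\in S}\eta_i$ a *squarefree product*. For a subring $B\subset\mathbb R$, put
$$P_d(X;B)=\sum_{|S|=d}B\,\eta_S .$$

### What was known

Suppose canonical classes exist, and choose $w_r\in H^2_T(M;\mathbb R)$ for each $r\in M^T$. For a path $\gamma=(\gamma_1,\dots,\gamma_{k+1})$ from $p$ to $q$ in the canonical graph, so that $k=\lambda(q)-\lambda(p)$, set
$$u_i=w_{\gamma_i}(q)-w_{\gamma_i}(\gamma_i),\qquad c_\gamma=\prod_{i=1}^k\bigl(w_{\gamma_i}(\gamma_{i+1})-w_{\gamma_i}(\gamma_i)\bigr)\frac{\alpha_{\gamma_i}(\gamma_{i+1})}{\Lambda_{\gamma_{i+1}}}.$$
Here $u_i\in\mathfrak t^*$, and $c_\gamma\in\mathbb R$ by [ST, Lemma 3.4]. The main theorem of Sabatini and Tolman [ST, Theorem 0.3] states that, if no $u_i$ is zero,
$$\alpha_p(q)=\sum_\gamma c_\gamma\,\frac{\Lambda_q}{u_1\cdots u_k}.\tag{1}$$
It extends a formula of Goldin and Tolman [GT], which builds on work of Guillemin and Zara [GZ].

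The terms of (1) are usually not polynomials. To my knowledge, integral squarefree expressions were available in the following cases.

- For GKM towers of projective spaces over $A$, suitable $w_r$ make each term an $A$-multiple of a squarefree product [ST, Theorem 5.5]. Classical flag manifolds are treated in [ST, §6] and [Z].
- For all flag manifolds there is the positive formula of Andersen–Jantzen–Soergel and Billey [AJS, B]. For toric manifolds, see [PS].
- In a smooth algebraic variety, the class of an invariant subvariety restricts to a nonnegative integer combination of squarefree products of tangent weights, by Gröbner degeneration [MS, Ch. 8].

Each of these uses a fibration or an algebraic structure. Our results use neither.

### Integrality

Let $R=R(T)=\mathbb Z[\widehat T]$. For a list $X$, put $z_i=e^{\eta_i}-1$. Let $I_d(X)\subset R$ be the ideal generated by the products $z_S=\prod_{i\in S}z_i$ with $|S|=d$. Put $E_q=\prod_{\eta\in X_q}(e^\eta-1)$.

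Call $\kappa_p\in K_T(M)$ *K-canonical* if $\kappa_p(p)=E_p$ and $\kappa_p(r)=0$ for all $r\neq p$ with $\lambda(r)\le\lambda(p)$.

**Theorem A.** *Assume one of the following.*

- *(a) $M$ is a GKM space and canonical classes exist at all fixed points.*
- *(b) For some invariant metric, the index strictly increases along every nonconstant upward gradient trajectory of $\varphi$.*
- *(c) K-canonical classes exist at all fixed points.*

*Then (c) holds and rational canonical classes exist. For all $p,q\in M^T$ and every K-canonical $\kappa_p$,*
$$\alpha_p(q)\in P_{\lambda(p)}(X_q;\mathbb Z)\qquad\text{and}\qquad\kappa_p(q)\in I_{\lambda(p)}(X_q).$$

Condition (b) holds for every invariant Morse–Smale metric. For projective varieties it corresponds to the Białynicki-Birula decomposition being a stratification [GL]. The existence of integral canonical classes alone does not give the conclusion (Example 2).

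### A polynomial path formula

Order $X_q=(\eta_1,\dots,\eta_n)$ in any way. For a path $\gamma$ as above, let $F=F_\gamma$ be the span of $u_1,\dots,u_k$, and let $\bar F=\{j:\eta_j\in F\}$. We say that a set of indices spans $F$, or is a basis of $F$, if the corresponding weights have that property.

Call $J=\{j_1<\dots<j_k\}$ *adapted to $\gamma$* if $J$ spans $F$ and, for each $a\le k$, at least $a$ of the forms $u_1,\dots,u_k$ lie in $\operatorname{span}(\eta_{j_1},\dots,\eta_{j_a})$.

Take indeterminates $t_1,\dots,t_n$ and put $\epsilon_j=t_jt_{j+1}\cdots t_n$. For a basis $I$ of $F$, let $\rho_I:F\to\mathbb R[t]$ be the linear map with $\rho_I(\eta_i)=\epsilon_i$ for $i\in I$. Define
$$N(\gamma,J)=\operatorname{CT}\sum_{\substack{I\subset J\\ I\text{ a basis of }F}}(-1)^{k-|I|}\,\frac{\prod_{j\in J}\epsilon_j}{\prod_{i=1}^k\rho_I(u_i)}\prod_{j\in\bar F\setminus I}\frac{\rho_I(\eta_j)}{\rho_I(\eta_j)-\epsilon_j}.\tag{2}$$
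Here CT is the constant term in $\mathbb R[[t]][t_1^{-1},\dots,t_n^{-1}]$. This makes sense because a nonzero linear form in the $\epsilon$'s equals $\epsilon_j$ times a unit of $\mathbb R[[t]]$, where $j$ is the largest index that occurs.

Let $m_q$ be the least common multiple of the orders of the torsion subgroups of $\widehat T/\langle\eta_i:i\in S\rangle$, for $S\subset[n]$. It equals $1$ if all stabilizers in $M$ are connected.

**Theorem B.** *Assume only the hypotheses of (1), with canonical classes defined over $A$.*

1. *We have*
$$\alpha_p(q)=\sum_\gamma\Xi(\gamma),\qquad\text{where}\quad \Xi(\gamma)=c_\gamma\sum_{J\text{ adapted to }\gamma}N(\gamma,J)\prod_{j\notin J}\eta_j .$$
2. *If the term of $\gamma$ in (1) is a polynomial, possibly zero, then $\Xi(\gamma)$ equals that term.*
3. *We have $\alpha_p(q)\in P_{\lambda(p)}(X_q;A[1/m_q])$.*
4. *If $\alpha_p(q)\in P_{\lambda(p)}(X_q;B)$, then for each subspace $F$ the sum of the terms of (1) with $F_\gamma=F$ also lies in $P_{\lambda(p)}(X_q;B)$.*

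Thus every contribution is a polynomial, and paths with no adapted set drop out. On towers, the formula reduces term by term to that of [ST]. In Example 1 it needs one path, whereas (1) needs $k!$ for every choice of the $w_r$. In the situation of Theorem A, part 4 shows that the terms of (1) can always be grouped into integral sums, as was done by hand in types B and D in [ST].

### Without canonical classes

Let $\Pi_q$ be the list of all isotropy weights at $q$.

**Theorem C.** *For every $(M,\omega,\psi,\varphi)$ as in the setting above, $H_T^*(M;\mathbb Z)$ has a basis $\tau_p\in H_T^{2\lambda(p)}(M;\mathbb Z)$ over $H^*(BT;\mathbb Z)$ such that:*

- *$\tau_p(p)=\Lambda_p$;*
- *$\tau_p(q)=0$ if $q\ne p$ and $\varphi(q)\le\varphi(p)$;*
- *$\tau_p(q)\in P_{\lambda(p)}(\Pi_q;\mathbb Z)$ for all $q$.*

**Scope.** These theorems concern integrality and polynomiality. Negative coefficients cannot be avoided in general, since $\alpha_p(q)$ can be negative on a GKM space [GT, Example 5.2]. I do not claim that the individual numbers $c_\gamma N(\gamma,J)$ are integers. I also do not settle whether positivity along all canonical edges allows nonnegative coefficients in Theorem A.

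## 2. Squarefree products and orders of vanishing

Let $\Gamma$ be a finitely generated abelian group, and let $G=\operatorname{Hom}(\Gamma,S^1)$. Elements of $\mathbb Q[\Gamma]$ are real-analytic functions on $G$, and they are determined by their values. Write $\operatorname{ord}_hf\in\{0,1,\dots,\infty\}$ for the order of vanishing at $h\in G$. For a list $X=(\eta_1,\dots,\eta_n)$ in $\Gamma$, put
$$\mu_X(h)=\#\{i:h(\eta_i)\neq1\}.$$
Define $I_d(X)$ as before. It is the unit ideal for $d\le0$ and is zero for $d>n$.

**Lemma 1.** *Let $\Gamma$ be a lattice and $f\in\mathbb Z[\Gamma]$. Then $f\in I_d(X)$ if and only if*
$$\operatorname{ord}_hf\ge d-\mu_X(h)\quad\text{for all }h\in G.\tag{3}$$

The analogue for linear forms over a field is known [BTX], and deletion–contraction is the standard method in that setting [AP, HR]. Over $\mathbb Z$, contraction creates torsion, and the lemma is false for groups with torsion. For example, take $\Gamma=\{0,\eta\}$, $X=(\eta,\eta)$, $d=2$ and $f=e^\eta-1$. We therefore work at one prime $\ell$ at a time, and choose the weight to contract using the following fact.

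**(★)** *Suppose the group $\Gamma_0$ generated by $X$ is infinite and has no $\ell$-torsion. Then some $\eta\in X$ has infinite order and is such that $\Gamma_0/\mathbb Z\eta$ has no $\ell$-torsion.*

Indeed, $\Gamma_0\neq\ell\Gamma_0$, so some $\eta\in X$ lies outside $\ell\Gamma_0$. All torsion elements lie in $\ell\Gamma_0$, so $\eta$ has infinite order. If $\ell y=a\eta$ with $y\in\Gamma_0$, then reduction modulo $\ell\Gamma_0$ gives $\ell\mid a$. Since there is no $\ell$-torsion, $y=(a/\ell)\eta$.

*Proof of Lemma 1.* If $|S|=d$, at least $d-\mu_X(h)$ factors of $z_S$ vanish at $h$. So every element of $I_d(X)$ satisfies (3).

For the converse, fix a prime $\ell$. We prove the following by induction on $n$, for all $d$ and all finitely generated $\Gamma$:

> If $\Gamma_0=\langle X\rangle$ has no $\ell$-torsion and $f\in\mathbb Z_{(\ell)}[\Gamma]$ satisfies (3), then $f$ lies in the ideal $I_d(X)$ of $\mathbb Z_{(\ell)}[\Gamma]$.

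This suffices. For a lattice $\Gamma$, it shows that the ideal $\{a\in\mathbb Z:af\in I_d(X)\}$ is contained in no $\ell\mathbb Z$, so it contains $1$.

*Case 1: $\Gamma_0$ is finite.* This includes $n=0$. The order $b$ of $\Gamma_0$ is invertible in $\mathbb Z_{(\ell)}$. The element
$$\chi_i=1-\frac1b\sum_{j=0}^{b-1}e^{j\eta_i}$$
is a multiple of $z_i$, and it is the indicator function of $\{h:h(\eta_i)\ne1\}$. Hence
$$\chi=\sum_{|S|\ge d}\ \prod_{i\in S}\chi_i\prod_{i\notin S}(1-\chi_i)$$
lies in $I_d(X)$ and is the indicator function of $\{\mu_X\ge d\}$. By (3), $f$ vanishes off that set. So $f=\chi f\in I_d(X)$.

*Case 2: $\Gamma_0$ is infinite.* Renumber so that $\eta_n$ is as in (★). Let $X'=(\eta_1,\dots,\eta_{n-1})$, and let $X''$ be its image in $\Gamma/\mathbb Z\eta_n$. Both lists generate groups without $\ell$-torsion.

The dual of $\Gamma/\mathbb Z\eta_n$ is $H=\{h:h(\eta_n)=1\}$. On $H$ we have $\mu_{X''}=\mu_X$, and restriction to $H$ does not decrease orders of vanishing. By induction, $f|_H\in I_d(X'')$. The kernel of restriction is the ideal $(z_n)$, so
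$$f=f_0+z_ng\qquad\text{with } f_0\in I_d(X')\subset I_d(X).$$
In particular, $z_ng$ satisfies (3).

Since $\eta_n$ has infinite order, $\operatorname{ord}_hz_n$ equals $1$ on $H$ and $0$ elsewhere. Thus $\mu_X(h)+\operatorname{ord}_hz_n=\mu_{X'}(h)+1$ for every $h$, which gives
$$\operatorname{ord}_hg\ge d-1-\mu_{X'}(h).$$
By induction $g\in I_{d-1}(X')$. Hence $f\in I_d(X)$. ∎

In the additive version, denominators appear. For $x\in\operatorname{Hom}(\Gamma,\mathbb R)$, put $\mu_X(x)=\#\{i:\eta_i(x)\ne0\}$.

**Lemma 2.** *Let $\Gamma$ be a lattice. Let $B\subset\mathbb R$ be a subring in which the order of the torsion subgroup of every $\Gamma/\langle\eta_i:i\in S\rangle$ is invertible. If $f\in\operatorname{Sym}^d\Gamma\otimes B$ and $\operatorname{ord}_xf\ge d-\mu_X(x)$ for all $x$, then $f\in P_d(X;B)$.*

*Proof.* Induct on $n$. The case $d=0$ is trivial. If $n=0<d$, then $f$ vanishes everywhere. If $\eta_n=0$, delete it.

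Otherwise write $\eta_n=a\eta$ with $\eta$ primitive, so that $a$ is a unit of $B$. The image of $X'=(\eta_1,\dots,\eta_{n-1})$ in the lattice $\Gamma/\mathbb Z\eta$ satisfies the torsion hypothesis, because its torsion groups are quotients of those of $X$. Restricting to the hyperplane $\eta=0$ and using induction gives $f=f_0+\eta_ng$, with $f_0\in P_d(X';B)$ and $g\in\operatorname{Sym}^{d-1}\Gamma\otimes B$. As in Case 2 above, $\operatorname{ord}_xg\ge d-1-\mu_{X'}(x)$. So $g\in P_{d-1}(X';B)$ by induction. ∎

## 3. Proof of Theorem A

We use a standard consequence of equivariant Morse theory ([GK]; see also [PS, §2]). The $R$-module $K_T(M)$ has a basis $\nu_p$ with $\nu_p(p)=E_p$ and $\nu_p(r)=0$ whenever $r\ne p$ and $\varphi(r)\le\varphi(p)$. Consequently, if a class vanishes at all fixed points $s$ with $\varphi(s)<\varphi(r)$, then its value at $r$ is divisible by $E_r$.

### (a) implies (c)

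We adapt the cohomological argument of [GZ, GT]. Under (a), $\lambda$ strictly increases along each ascending edge of the GKM graph [ST, §2]. Let $U$ be the set of vertices reachable from $p$ by ascending paths, including $p$. It suffices to find a class supported on $U$ with value $E_p$ at $p$.

Start with $\kappa=\nu_p$. Suppose $\kappa(r)\ne0$ for some $r\notin U$, and choose such an $r$ with $\varphi(r)$ minimal. Each $\eta\in X_r$ is the weight of an invariant sphere joining $r$ to a lower vertex $s$. We have $s\notin U$, so $\kappa(s)=0$. The group $\ker\eta$ acts trivially on the sphere, so $e^\eta-1$ divides $\kappa(r)-\kappa(s)=\kappa(r)$.

The prime factors of $e^\eta-1$ in the unique factorization domain $R$ are cyclotomic polynomials in the primitive character along $\eta$. The weights in $X_r$ are pairwise independent, so the elements $e^\eta-1$ are pairwise coprime. Hence $\kappa(r)=gE_r$ with $g\in R$.

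Replace $\kappa$ by $\kappa-g\nu_r$. This kills the value at $r$ and otherwise changes only values at higher points. The value at $p$ is unchanged because $\varphi(r)>\varphi(p)$. After finitely many steps, $\kappa$ is supported on $U$.

### (b) implies (c)

The descending manifold $U_r$ of $r$ is equivariantly homeomorphic to the complex representation with weights $X_r$. Every other point of its closure lies in some $U_s$, where $s$ is joined to $r$ by a broken trajectory. For such $s$ we have $\varphi(s)<\varphi(r)$ and, by (b), $\lambda(s)<\lambda(r)$.

Thus $Y=\bigcup_{\lambda(r)\le\lambda(p)}U_r$ is compact, and $U_p$ is open in $Y$. Normalize the Thom class of $U_p$ to have value $E_p$ at $p$, and extend it by zero to a class in $K_T(Y)$.

Ordering the remaining cells by $\varphi$ filters $M\setminus Y$ by relatively closed sets whose successive differences are complex representations. By the Thom isomorphism, the compactly supported group $K^1_T(M\setminus Y)$ vanishes. So the class extends to $M$, and any extension is K-canonical.

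### (c) implies the conclusions

**Step 1: any K-canonical family is a basis.** The matrices $(\kappa_p(r))$ and $(\nu_p(r))$ are each triangular for some ordering of $M^T$, and both have determinant $\prod_pE_p\ne0$. So the matrix expressing the $\kappa_p$ in terms of the $\nu_p$ has determinant $1$.

It follows that a class vanishing at all $r$ with $\lambda(r)\le d$ is an $R$-combination of the $\kappa_r$ with $\lambda(r)>d$. To see this, evaluate at a point of least index whose coefficient is nonzero. In particular, two choices of $\kappa_p$ differ by such a combination with $d=\lambda(p)$. Since $I_{d+1}\subset I_d$, it suffices to prove the theorem for one family.

**Step 2: we may assume that**
$$\kappa_p(r)=0\quad\text{if }r\ne p\text{ and }\varphi(r)\le\varphi(p).\tag{4}$$
Use downward induction on $\lambda(p)$. If (4) fails, choose an offending $r$ with $\varphi(r)$ minimal. Then $\lambda(r)>\lambda(p)$, and $\kappa_p(r)=gE_r$ for some $g\in R$. The class $\kappa_p-g\kappa_r$ is still K-canonical and vanishes at $r$. Its other values have changed only at points higher than $r$. Repeating this finitely often gives (4).

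**Step 3: the order estimate.** The class $[\omega+\psi]$ takes different values at any two fixed points on different levels of $\varphi$. By rational approximation and scaling, some $w\in H^2_T(M;\mathbb Z)$ has the same property. Every class in $H^2_T(M;\mathbb Z)$ is the first Chern class of an equivariant line bundle [GGK, Appendix C]. Let $\mathcal L$ correspond to $w$, so that $\mathcal L(r)=e^{w(r)}$.

The class $(\mathcal L-e^{w(p)})\kappa_p$ vanishes at every $r$ with $\lambda(r)\le\lambda(p)$. By Step 1, there are $b_{pr}\in R$ with
$$\bigl(e^{w(q)}-e^{w(p)}\bigr)\,\kappa_p(q)=\sum_{\lambda(r)>\lambda(p)}b_{pr}\,\kappa_r(q).\tag{5}$$
This is the K-theoretic form of the recursion behind (1).

Fix $q\in M^T$ and $h\in T$. We claim that
$$\operatorname{ord}_h\kappa_p(q)\ge\lambda(p)-\mu_{X_q}(h)\quad\text{for all }p.\tag{6}$$
This is clear if $p=q$ or $\kappa_p(q)=0$. Otherwise (4) gives $\varphi(p)<\varphi(q)$, so $w(p)\neq w(q)$. Hence $e^{w(q)}-e^{w(p)}$ vanishes to order at most $1$ at $h$. By downward induction on $\lambda(p)$, the right side of (5) has order at least $\lambda(p)+1-\mu_{X_q}(h)$. This proves (6).

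**Step 4: conclusion.** Put $d=\lambda(p)$. By (6) and Lemma 1,
$$\kappa_p(q)=\sum_{|S|=d}g_Sz_S\qquad\text{with }g_S\in R.$$
Let $\alpha\in H_T^{2d}(M;\mathbb Q)$ be the degree $2d$ component of the equivariant Chern character of $\kappa_p$. Then $\alpha(p)=\Lambda_p$, and $\alpha$ vanishes at every fixed point where $\kappa_p$ does. So $\alpha$ is the canonical class $\alpha_p$. Since $z_i=\eta_i+\text{higher terms}$,
$$\alpha_p(q)=\sum_{|S|=d}g_S(1)\,\eta_S,$$
and each $g_S(1)$ is an integer. ∎

## 4. Proof of Theorem B

Put $X=X_q$, $d=\lambda(p)$ and $k=n-d$. We may assume $k\ge0$.

**Part 3.** For $x\in\mathfrak t$, the order $\operatorname{ord}_x$ extends to a valuation on rational functions. We have $\operatorname{ord}_x\Lambda_q=n-\mu_X(x)$ and $\operatorname{ord}_xu_i\le1$. So (1) gives $\operatorname{ord}_x\alpha_p(q)\ge d-\mu_X(x)$. Apply Lemma 2 with $B=A[1/m_q]$.

**Part 4.** For a subspace $F\subset\mathfrak t^*$, let $\mathcal R_F$ be the real span of the functions $1/(u_1\cdots u_k)$, where the $u_i$ are nonzero linear forms spanning $F$.

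The sum of the spaces $\mathcal R_F$ is direct (cf. [Te]). To see this, suppose a nonempty finite sum of nonzero elements $g_F\in\mathcal R_F$ vanishes, and let $F_0$ be minimal among the subspaces that occur. Choose $v\in\mathfrak t$ annihilated by $F_0$ but by none of the other subspaces. For generic $x$ and $F\neq F_0$, we have $g_F(x+sv)\to0$ as $s\to\infty$, whereas $g_{F_0}(x+sv)=g_{F_0}(x)$. Thus $g_{F_0}=0$, a contradiction.

Now write $\alpha_p(q)/\Lambda_q=\sum_{|J|=k}b_J/\eta_J$ with $b_J\in B$. Comparing with (1) gives, for every $F$,
$$\sum_{\gamma:\,F_\gamma=F}\frac{c_\gamma}{u_1\cdots u_k}=\sum_{|J|=k,\ J\text{ spans }F}\frac{b_J}{\eta_J}.\tag{7}$$
This proves part 4. By part 3, (7) always holds with real $b_J$.

**An interpolation identity.** We use Lagrange interpolation at the vertices of a generic affine arrangement, an idea of Chung and Yao [CY]. Fix a subspace $F$ spanned by weights from $X$, and let $\mathbb K=\mathbb R(t_1,\dots,t_n)$. For $S\subset\bar F$, put
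$$Q_S=\prod_{j\in\bar F\setminus S}(\eta_j-\epsilon_j)\in\operatorname{Sym}(F)\otimes\mathbb K.$$

Suppose $J$ spans $F$. Substituting $\eta_j=(\eta_j-\epsilon_j)+\epsilon_j$ shows that $\eta_{\bar F\setminus J}$ is a $\mathbb K$-combination of the $Q_S$ with $S\supset J$. If a spanning set $S$ carries a nontrivial relation $\sum_{j\in S}a_j\eta_j=0$, then
$$\sum_{j\in S}a_jQ_{S\setminus\{j\}}=-\Bigl(\sum_{j\in S}a_j\epsilon_j\Bigr)Q_S.$$
The scalar on the right is nonzero, and $S\setminus\{j\}$ still spans $F$ when $a_j\ne0$. Iterating, we find that $\eta_{\bar F\setminus J}$ is a combination of the $Q_I$ with $I$ a basis of $F$.

Extend $\rho_I$ to a $\mathbb K$-algebra map $\operatorname{Sym}(F)\otimes\mathbb K\to\mathbb K$. For bases $I'\neq I$ we have $\rho_I(Q_{I'})=0$, while $\rho_I(Q_I)\ne0$. Hence every real combination $g$ of the functions $1/\eta_J$, with $|J|=k$ and $J$ spanning $F$, satisfies
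$$g\,\eta_{\bar F}=\sum_I\frac{\rho_I(g\,\eta_{\bar F})}{\rho_I(Q_I)}\,Q_I .$$
Take the homogeneous part of degree $|\bar F|-k$ in $\operatorname{Sym}(F)$, apply CT, and divide by $\eta_{\bar F}$. The result is
$$g=\sum_{|J|=k,\ J\text{ spans }F}\frac{N_J(g)}{\eta_J},\tag{8}$$
where
$$N_J(g)=\operatorname{CT}\sum_{\substack{I\subset J\\ I\text{ a basis of }F}}(-1)^{k-|I|}\rho_I(g)\prod_{j\in J}\epsilon_j\prod_{j\in\bar F\setminus I}\frac{\rho_I(\eta_j)}{\rho_I(\eta_j)-\epsilon_j}.$$
Since $\rho_I$ is injective on $F$, this expression defines a linear functional $N_J$ on all of $\mathcal R_F$. By definition, $N_J\bigl(1/(u_1\cdots u_k)\bigr)=N(\gamma,J)$.

**Part 1.** Apply (8) to the left side of (7), use the linearity of $N_J$, sum over $F$, and multiply by $\Lambda_q$. (If no $k$-element set spans $F$, then (7) is zero.) This gives the stated formula, but with $J$ ranging over all $k$-element sets that span $F_\gamma$. It remains to show that $N(\gamma,J)=0$ when such a $J$ is not adapted.

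Choose $a$ such that fewer than $a$ of the $u_i$ lie in $W=\operatorname{span}(\eta_{j_1},\dots,\eta_{j_a})$, and put $m=j_a$. A nonzero linear form in the $\epsilon$'s has $t_m$-adic order $1$ if it involves only $\epsilon_1,\dots,\epsilon_m$, and order $0$ otherwise. In each summand of (2):

- The product $\prod_{j\in J}\epsilon_j$ has order $a$.
- The form $\rho_I(u_i)$ has order $1$ only if $u_i\in W$, since $I\subset J$. So $\prod_i\rho_I(u_i)$ has order less than $a$.
- Each remaining fraction has order at least $0$. Indeed $j\notin I$, so its denominator involves every variable that its numerator does.

Every summand therefore has positive $t_m$-adic order, and its constant term is zero.

**Part 2.** This is clear if $c_\gamma=0$. Otherwise $u_1\cdots u_k$ divides $\Lambda_q$, so it is a scalar multiple of some $\eta_J$, and $J$ spans $F_\gamma$. Now (8) applies to $g=1/(u_1\cdots u_k)$ itself. ∎

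## 5. Proof of Theorem C

We construct bordism substitutes for Bott–Samelson resolutions.

For a compact abelian Lie group $G$, let $\Omega^G_*$ be the geometric bordism theory of compact $G$-manifolds $Z$ with an invariant complex structure on $TZ\oplus\mathbb R^j$ for some $j$. It is an equivariant homology theory. For a closed subgroup $H$, the assignment $Z\mapsto G\times_HZ$ gives
$$\widetilde\Omega^G_*\bigl((G/H)_+\wedge Y\bigr)\cong\widetilde\Omega^H_{*-\dim G/H}(Y).$$
We use the theorem of Löffler and Comezaña that $\Omega^G_{\rm odd}(\mathrm{pt})=0$ for every compact abelian $G$ ([C, Theorem 5.1]; see also [U]). We need the following extension to representation spheres, for which I claim no novelty.

**Lemma 3.** *If $V$ is a complex representation of $T$, then $\widetilde\Omega^T_{\rm odd}(S^V)=0$.*

*Proof.* Localize all groups at a prime $\ell$. We prove the statement for all compact abelian $G$ and all $V$ whose weights generate a group $\Gamma_0$ without $\ell$-torsion. We induct on $\dim V$. The case $V=0$ is the quoted theorem.

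Write $V=V'\oplus\mathbb C_\eta$, choosing $\eta$ as in (★) if $\Gamma_0$ is infinite. Put $H=\ker\eta$ and $Y=S^{V'}$. The inductive hypothesis applies to $Y$ for both $G$ and $H$. By the cofibration $S(\mathbb C_\eta)_+\wedge Y\to Y\to S^V$, it suffices to show that
$$\widetilde\Omega^G_{\rm even}\bigl(S(\mathbb C_\eta)_+\wedge Y\bigr)\to\widetilde\Omega^G_{\rm even}(Y)$$
is injective.

If $\Gamma_0$ is infinite, then $S(\mathbb C_\eta)=G/H$, and the source is $\widetilde\Omega^H_{\rm odd}(Y)=0$.

Otherwise $C=G/H$ is finite of order prime to $\ell$, and $S(\mathbb C_\eta)$ is obtained from $C$ by attaching $C\times[0,1]$. Since $\widetilde\Omega^H_{\rm odd}(Y)=0$, every class in the source comes from some
$$y\in\widetilde\Omega^G_{\rm even}(C_+\wedge Y)=\widetilde\Omega^H_{\rm even}(Y).$$
Rotations of the circle are equivariantly homotopic to the identity, so by averaging we may take $y$ to be $C$-invariant. Its image in $\widetilde\Omega^G_{\rm even}(Y)$ is the induced class, whose restriction to $H$ is $\sum_{c\in C}cy=|C|\,y$. If the image vanishes, so does $y$. ∎

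*Proof of Theorem C.* Let $\dim M=2m$ and $d=\lambda(p)$. For small $\delta>0$, put $M^\pm=\{\varphi\ge\varphi(p)\pm\delta\}$. Up to equivariant homotopy, $M^+$ is built by attaching discs in complex representations. So $\Omega^T_{\rm odd}(M^+)=0$ by Lemma 3.

The ascending disc $D$ at $p$ defines a class in $\Omega^T_{2m-2d}(M^-,M^+)$. By exactness, this class is represented by an equivariant map $f:Z\to M^-$, where $Z$ is a closed stably complex manifold of dimension $2m-2d$. Define
$$\tau_p=f_*1\in H^{2d}_T(M;\mathbb Z).$$

Let $\theta_q\in H_T^{2m}(M,M\setminus q;\mathbb Z)$ be the Thom class of $q$. Then $\tau_p(q)=\int_Zf^*\theta_q$. If $\varphi(q)\le\varphi(p)$, then $q\notin M^+$. The integral then depends only on the relative bordism class, so it can be computed on $D$. It equals $\Lambda_p$ for $q=p$ and $0$ otherwise. By Kirwan's lemma [ST, Lemma 1.2], any family of integral classes with these two properties is a basis.

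Now let $q$ be arbitrary, and let $\Theta_q\in K_T(M)$ be the K-theoretic Thom class of $q$. Put $g=\operatorname{ind}_Z(f^*\Theta_q)\in R$. By the equivariant fixed point formula [AS, BV], for each $h\in T$ the Taylor series of $x\mapsto g(h\exp x)$ is
$$\int_{Z^h}f^*\operatorname{ch}_h(\Theta_q)\cdot\mathcal T_h .$$
Here $\mathcal T_h\in\prod_{j\ge0}H_T^{2j}(Z^h;\mathbb C)$, and $\mathcal T_1$ is the Todd class. The class $\operatorname{ch}_h$ is the equivariant Chern character on $M^h$, weighted by the eigenvalues of $h$.

The class $\operatorname{ch}_h(\Theta_q)$ comes from the cohomology of the pair $(M^h,M^h\setminus q)$. It therefore starts in degree at least $\dim_qM^h=2\bigl(m-\mu_{\Pi_q}(h)\bigr)$. Every component of $Z^h$ has dimension at most $2(m-d)$. Hence
$$\operatorname{ord}_hg\ge d-\mu_{\Pi_q}(h),$$
and Lemma 1 gives $g\in I_d(\Pi_q)$.

At $h=1$, the degree $d$ Taylor term of $g$ is $\int_Zf^*\theta_q=\tau_p(q)$. As in Step 4 of Section 3, this term lies in $P_d(\Pi_q;\mathbb Z)$. ∎

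## 6. Two examples

**Example 1 (one path instead of $k!$).** Let $M$ be the Grassmannian of $k$-planes in $\mathbb C^{2k}$, with $k\ge2$. Take $p=\{1,3,\dots,2k-1\}$ and $q=\{2,4,\dots,2k\}$. A path from $p$ to $q$ performs the $k$ replacements $2i-1\mapsto2i$ in some order. The $i$-th replacement has weight $\beta_i=x_{2i-1}-x_{2i}$.

Since $H^2(M;\mathbb R)=\mathbb R$, the terms of (1) do not depend on the choice of the $w_r$. Using the Plücker class, Pieri's rule gives $c_\gamma=1$, and (1) reads
$$\alpha_p(q)=\sum_{\sigma\in S_k}\frac{\Lambda_q}{\beta_{\sigma(1)}(\beta_{\sigma(1)}+\beta_{\sigma(2)})\cdots(\beta_{\sigma(1)}+\dots+\beta_{\sigma(k)})}.$$
None of these $k!$ terms is a polynomial.

The only members of $X_q$ in $F_\gamma$ are $\beta_1,\dots,\beta_k$. List them first, in this order. Then only $\sigma=\mathrm{id}$ has an adapted set, and its coefficient is
$$\operatorname{CT}\prod_{a=1}^k\frac{\epsilon_a}{\epsilon_1+\dots+\epsilon_a}=1.$$
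Theorem B gives the single term $\Lambda_q/(\beta_1\cdots\beta_k)$.

**Example 2 (denominators are needed in Theorem B(3)).** The Fano threefold $V_5$ has a holomorphic Hamiltonian circle action with four fixed points $p_0,\dots,p_3$ [Mc, To]. In order of increasing moment map, their weights are
$$(-1,-2,-3),\quad(1,-1,-4),\quad(1,4,-1),\quad(1,2,3).$$
There is one fixed point of each index, in increasing order, so the integral Kirwan classes $a_0,\dots,a_3$ are canonical. Let $x$ generate $H^2(BS^1;\mathbb Z)$. The equivariant first Chern class takes the values $(-6,-4,4,6)x$, so $a_1$ takes the values $(0,1,5,6)x$.

Now let the circle act through its fifth power. Then
$$a_1=(0,5,25,30)x,\qquad a_2(p_2)=100x^2.$$
Let $L$ be the equivariant line bundle with $c_1(L)=21x-a_1$. Its weights are $21,16,-4,-9$. Give $M=\mathbb P(L\oplus\mathbb C)$ an invariant Kähler form.

Let $\sigma$ and $\sigma'$ be the classes of the two sections, with normal bundles $L$ and $L^{-1}$ respectively. Call their fixed points $p_i$ and $p_i'$. The following integral classes are canonical.

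| point | $p_0'$ | $p_0$ | $p_1'$ | $p_1$ | $p_2$ | $p_3$ | $p_2'$ | $p_3'$ |
|---|---|---|---|---|---|---|---|---|
| $\lambda$ | 0 | 1 | 1 | 2 | 2 | 3 | 3 | 4 |
| class | $1$ | $\sigma$ | $a_1$ | $\sigma a_1+a_2$ | $a_2$ | $a_3$ | $\sigma'a_2$ | $\sigma'a_3$ |

All the required vanishing follows from the supports of these classes, except for
$$(\sigma a_1+a_2)(p_2)=(-4\cdot25+100)x^2=0.$$
However, $\alpha_{p_0}(p_2)=-4x$, while $X_{p_2}=(5x,20x)$. So $\alpha_{p_0}(p_2)\notin P_1(X_{p_2};\mathbb Z)$. The hypotheses of Theorem A therefore cannot be replaced by the existence of integral canonical classes.
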